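# The Diffusion Constant of the Stochastic Web in a Planar Periodic Vortical Flow

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the rate of global transport in the periodic vortical flow studied by Ahn and Kim, when the perturbation has a fixed small amplitude and its period tends to zero. The separatrices then split by an exponentially small amount $A$. With a molecular diffusivity $\kappa$, we prove that the diffusion constant is asymptotic to an explicit integral of the arctangent of $J_0(Ak)e^{-2\kappa k^2}$. The formula holds from the regime of Soward's square root law down to values of $\kappa$ far below $A^2$, where it no longer depends on $\kappa$. For the flow without noise, we prove that this limiting constant governs the mean square displacement over a polynomially long range of times. No random phase assumption is made. The correlation factor, previously estimated numerically, is found in closed form.

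## 1 Introduction

A particle in an incompressible planar flow obeys Hamilton's equations, with the stream function as Hamiltonian. In a steady array of vortices it can leave its cell only by molecular diffusion. A time-periodic perturbation splits the separatrices and replaces them by a connected *stochastic web*, along which the particle can travel without any noise. The basic problem is to find the diffusion constant of this motion.

The usual tool is Chirikov's separatrix map [1], applied to transport by Weiss and Knobloch [2] and by Lichtenberg and Wood [3]. Ahn and Kim [4] used it for the vortical flow of Bertozzi [5] under fast forcing. They derived a diffusion constant from three assumptions:

- the first-order Melnikov map is valid although the splitting is exponentially small;
- the phases at successive separatrices are independent;
- the jumps between cells form a random walk with a memory of one step.

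The memory enters through a *correlation factor* $f_c\simeq1.4$, which they obtained from numerically computed transition probabilities.

Rigorous results have concerned other situations. For steady cells the diffusion constant is of order $\sqrt\kappa$, as found by Childress [6]. Soward [7] computed the coefficient by the Wiener–Hopf method, and proofs of the square root law are given in [8, 9, 10]. For time-periodic cells, simulations show transport that persists at very small $\kappa$ [11, 12]. Iyer and Nolen [13] and Cooperman, Iyer and Nolen [14] proved such persistence for noisy Bernoulli maps. For the standard map at large parameter, diffusion over finite times is known in a slow–fast setting [15]. Positive metric entropy has recently been announced [16, 17], but this does not determine a diffusion constant. We know of no earlier proof of an asymptotic formula for the diffusion constant of a stochastic web.

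In this paper we prove such a formula for the flow of [4]. Let $\Omega$ be the forcing frequency and $A$ the amplitude of the splitting. We show that the diffusion constant is asymptotic to

$$
D_*(A,\kappa)=\frac2\pi\int_0^\infty\frac{\pi/4-\arctan\big(J_0(Ak)\,e^{-2\kappa k^2}\big)}{k^2}\,dk \tag{1}
$$

for $A^2\Omega^{-2+\eta}\le\kappa\le\Omega^{-\ln\Omega}$, with any fixed $\eta\in(0,1)$. For $\kappa\gg A^2$ this is Soward's law. For $\kappa\ll A^2$ it is the constant $f_cA/\pi$, where

$$
f_c=2\int_0^\infty\frac{\pi/4-\arctan J_0(k)}{k^2}\,dk . \tag{2}
$$

We also show that $f_cA/\pi$ gives the mean square displacement of the flow without noise for $\Omega\ll t\le\Omega^{14/13}$.

Several of our methods have earlier sources. The splitting is estimated by the Hamilton–Jacobi method of Sauzin [18], as developed by Baldomá, Fontich, Guardia and Seara [19]. Their theorem assumes a mechanical Hamiltonian, so we give a separate proof. The Wiener–Hopf calculation extends Soward's. The idea of using weak noise to destroy phase correlations goes back to Rechester and White [20]. For the flow without noise we use standard curves, as in [15, 21].

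In section 2, we construct the separatrix map with uniform error bounds. In section 3, we solve the random phase model exactly. In section 4, we prove (1) for the true flow, and in section 5 we treat the flow without noise. Section 6 contains concluding remarks. The splitting estimate is proved in the Appendix.

## 2 The Melnikov amplitude and the separatrix map

### 2.1 The model

We write $z=x+iy$ and consider the velocity $v=(\Psi_y,-\Psi_x)$, where

$$
\Psi=H+\varepsilon\cos(\Omega t)\,(\cos x+\cos y),\qquad H=\sin x\sin y . \tag{3}
$$

This is the flow of [4]. If primes denote the variables of that paper, then $x=2\pi y'-\pi/2$, $y=-2\pi x'$, $t=2\pi t'$ and $\Omega=1/T$.

The points of $\pi\mathbb Z^2$ are stagnation points at all times. We call them *saddles*, and we call the unperturbed separatrices between them *edges*. The torus $(\mathbb R/2\pi\mathbb Z)^2$ contains eight edges. Along each of them, $H>0$ on the left of the flow.

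The maps $x\mapsto-x$, $y\mapsto-y$ and $z\mapsto z+\pi+i\pi$ are symmetries when combined with $t\mapsto t+\pi/\Omega$. They carry any horizontal edge to any other. The map $(x,y,t)\mapsto(y,x,-t)$ is a reversing symmetry and exchanges horizontal and vertical edges.

Throughout, $\varepsilon$ is small and fixed, and $o(1)$ refers to $\Omega\to\infty$. The letters $C,c$ denote positive constants independent of $\Omega$ and $\kappa$. A quantity is *negligible* if it is $O(\Omega^{-n})$ for every $n$.

### 2.2 The coordinates near the separatrices

Moser's theorem [22] concerns a real-analytic area-preserving map near a hyperbolic fixed point with positive eigenvalues. It states that the map takes the form $(q,p)\mapsto(qe^{\Lambda(pq)},pe^{-\Lambda(pq)})$ in suitable real-analytic area-preserving coordinates. The majorant proof gives a radius and a bound for these coordinates that depend only on those of the map and on its eigenvalues (see also [23]). With a fixed normalization, their Taylor coefficients depend continuously on the map.

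We apply this to the flow map over $\lfloor\Omega\rfloor$ periods. By averaging, this map converges to the time-$2\pi$ map of $H$ on a fixed complex neighbourhood of each saddle. Its normal form coordinates therefore converge too. The map over one period commutes with it, and so has the same form in these coordinates. Interpolating by the flow within one period, we obtain time-periodic area-preserving coordinates in which

$$
\dot q=\lambda(pq)\,q,\qquad \dot p=-\lambda(pq)\,p .
$$

Put $E=\int_0^{pq}\lambda$ and $\lambda_0=\lambda(0)$. As $\Omega\to\infty$, the coordinates converge uniformly in $t$, with $E\to H$ and $\lambda_0\to1$. We normalize them so that the linear part of the limit is a rotation.

Near an outgoing edge put $\tau=\lambda^{-1}\ln(|q|/2)$, and near an incoming edge put $\tau=-\lambda^{-1}\ln(|p|/2)$. Then $(\tau,E)$ are area-preserving coordinates with $\dot\tau=1$ and $\dot E=0$. The flow extends them to any bounded range of $\tau$, and they still converge there. In the limit, $\tau$ vanishes at the midpoint of the edge, and $|\nabla E|=\operatorname{sech}\tau$ on the edge.

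The *phase* $\theta=\Omega(t-\tau)$ is constant along orbits. We allow it to be shifted by a constant on each edge. The phases before and after a saddle satisfy

$$
\theta_{\rm out}=\theta_{\rm in}+\Omega\,\lambda^{-1}\ln\frac4{|pq|}+\text{const}. \tag{4}
$$

### 2.3 The separatrix map

Each edge has coordinates $(\tau^-,E^-,\theta^-)$ from the saddle where it begins, and $(\tau^+,E^+,\theta^+)$ from the saddle where it ends. The exact separatrix map is the composition of (4) with the transition between these two systems.

**Proposition 1.** *There is $\varepsilon_0>0$ with the following property. For $0<\varepsilon\le\varepsilon_0$ and large $\Omega$, there is a number*

$$
A=\varepsilon\,\pi\Omega\operatorname{csch}\frac{\pi\Omega}2\,\big(1+O(\varepsilon^2)+o(1)\big) \tag{5}
$$

*such that on every edge, after a constant shift of the phases,*

$$
\begin{aligned}
E^+&=E^-+A\cos\theta^-+O\big(e^{-c\Omega}(A+|E^-|)\big),\\
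\theta^+&=\theta^--\Omega\,\bar\alpha(E^-)+O(e^{-c\Omega}).
\end{aligned}\tag{6}
$$

*Here $\bar\alpha$ is analytic and uniformly bounded. The estimates hold for complex arguments with $|\operatorname{Im}\theta^-|\le1$ and $|E^-|\le c$.*

*Proof.* The differences $\alpha=\tau^+-\tau^-$ and $\mu=E^+-E^-$ are constant along orbits. They are therefore functions of $(\theta^-,E^-)$, with period $2\pi$ in $\theta^-$. At $t=0$ they are holomorphic and bounded on a fixed polydisc in $(\tau^-,E^-)$, and hence on a strip $|\operatorname{Im}\theta^-|<c\Omega$. Each thus differs from its mean over $\theta^-$ by $O(e^{-c\Omega})$. This gives the second line of (6).

Area preservation reads $(1+\alpha_\tau)(1+\mu_E)-\alpha_E\mu_\tau=1$, so $\mu_E=O(e^{-c\Omega})$. It remains to find $M(\theta)=\mu(\theta,0)$. The Appendix shows, for one horizontal edge, that

$$
M(\theta)=A\cos(\theta-\theta_0)+O(Ae^{-c\Omega}),
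$$

with $A$ as in (5).

The normal form coordinates are unique up to adding a function of $E$ to $\tau$, and this preserves the form of (6). The inverse transition has the same form and the same $A$. The symmetries of section 2.1 therefore give (6) on all edges. ∎

From now on $0<\varepsilon\le\varepsilon_0$. The leading term of (5) is the Melnikov amplitude of [4], written in our units.

## 3 The random phase model and the correlation factor

### 3.1 The model and its martingale

The model of this section is an auxiliary object, and we assume nothing about its relation to the flow. Define

$$
\mathcal Kf(E)=\frac1{2\pi}\int_0^{2\pi}f(E+A\cos\theta)\,d\theta,\qquad
\mathcal G_\sigma=e^{\kappa\sigma\partial_E^2},\qquad \mathcal P=\mathcal K\mathcal G_2 .
$$

The value $2$ is the integral of $|\nabla H|^2$ with respect to time along an edge. The operator $\mathcal P$ is one step of a symmetric random walk with characteristic function

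$$
b(k)=J_0(Ak)e^{-2\kappa k^2}.
$$

Its steps have size of order $\delta=A+\sqrt\kappa$. The case $\kappa=0$ is allowed in this section.

Let the edge $e$ have midpoint $m_e$ and direction $d_e\in\{\pm1,\pm i\}$. At its end a particle turns left onto an edge $e_+$ if $E>0$, and right onto an edge $e_-$ if $E<0$. We have

$$
d_{e_\pm}=\pm id_e,\qquad m_{e_\pm}=m_e+\tfrac\pi2d_e(1\pm i).
$$

The centres of the two cells beside $e$ are $m_e\pm\frac{i\pi}2d_e$. We seek functions $f_e=m_e+\frac\pi2d_e\,u(E)$ that tend to these centres as $E\to\pm\infty$ and satisfy

$$
f_e(E)=\mathcal Pf_{e_\pm}(E)\quad\text{for }\pm E>0 . \tag{7}
$$

Such functions form a martingale along the walk. With $s=\operatorname{sgn}E$ and $u=is+w$, condition (7) becomes

$$
u=1+is+is\,\mathcal Pu,\qquad\text{or}\qquad w=1-s\,\mathcal Ps+is\,\mathcal Pw . \tag{8}
$$

### 3.2 The Wiener–Hopf solution

**Proposition 2.** *Equation (8) has a solution with $|w(E)|\le Ce^{-c|E|/\delta}$, uniformly in $A$ and $\kappa$. It satisfies*

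$$
\int\big(\mathcal P|u|^2-|\mathcal Pu|^2\big)\,dE=8D_*(A,\kappa). \tag{9}
$$

*Moreover $c\delta\le D_*\le C\delta$.*

*Proof.* By scaling we may take $\delta=1$. Since $-\frac12\le b\le1$, the operator $\mathcal P-\frac14$ has norm at most $\frac34$ on $L^2$. Hence

$$
w=(1-is/4)^{-1}\big[\,1-s\mathcal Ps+is(\mathcal P-\tfrac14)w\,\big]
$$

is a contraction. It remains a contraction with the weights $e^{\pm cE}$ for small $c$, because $b(k\pm ic)-b(k)=O(c)$.

The density of a step, multiplied by these weights, is uniformly bounded in $L^{4/3}$. By Young's inequality, $\mathcal P$ maps the weighted $L^2$ space to $L^4$, and $L^4$ to $L^\infty$. Using (8) twice gives the pointwise bound.

Let $\hat w_\pm(k)=\int_{\pm E>0}we^{ikE}dE$. Multiplying (8) by $s$ and transforming, we get

$$
(1-ib)\hat w_+-(1+ib)\hat w_-=2i(1-b)/k .
$$

With $\vartheta=\arctan b$, this is

$$
k\hat w_+-1-i=e^{2i\vartheta}\,(k\hat w_--1+i).
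$$

The function $\vartheta$ is Lipschitz and belongs to $L^3$. Therefore

$$
\Gamma(k)=\frac1\pi\int_{\mathbb R}\frac{\vartheta(k')}{k'-k}\,dk'
$$

is bounded in both half-planes, and it jumps by $2i\vartheta$ across the real axis. The functions $(k\hat w_\pm-1\mp i)e^{-\Gamma}$, taken in the upper and lower half-planes, join to form an entire function. This function is $o(|k|)$ by the Riemann–Lebesgue lemma, so it is constant.

As $k\to0$ along the imaginary axis from either side,

$$
\Gamma'(k)=\frac1\pi\int\frac{\vartheta(k')-\pi/4}{(k'-k)^2}\,dk'\longrightarrow-D_* .
$$

Taking logarithmic derivatives at $0$ gives $\hat w_\pm(0)=(1\pm i)D_*$.

Now $|u|^2=1+2s\operatorname{Im}w+|w|^2$, and (8) gives $|\mathcal Pu|^2=|1-w|^2$. Since $\mathcal P$ preserves integrals, the left side of (9) equals

$$
2\int(s\operatorname{Im}w+\operatorname{Re}w)\,dE=8D_* .
$$

Finally, $\pi/4-\arctan b$ is comparable to $1-b$. The integral $\frac2\pi\int_0^\infty(1-b)k^{-2}dk$ is the mean absolute size of a step, which is comparable to $\delta$. ∎

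### 3.3 The correlation factor

For $\kappa=0$, the flux of particles changing cell at one edge is $2A/\pi$, and each jump has length $\pi$. If the jumps were uncorrelated, the diffusion constant would be $A/\pi$. The true ratio $\pi D_*(A,0)/A$ is the number $f_c$ in (2). It includes correlations over any number of jumps.

Expanding the arctangent gives, in Abel's sense,

$$
f_c=2\sum_{n\ge0}\frac{(-1)^nR_{2n+1}}{2n+1},\qquad R_n=\int_0^\infty\frac{1-J_0(k)^n}{k^2}\,dk .
$$

Here $R_n$ is the mean distance reached by Pearson's planar walk of $n$ unit steps. A hand summation with the values tabulated in [24] gives $f_c\approx1.39$. The proofs do not use this decimal value.

For $A=0$ the same expansion gives

$$
D_*(0,\kappa)=\sqrt{8\kappa/\pi}\,\sum_{n\ge0}\frac{(-1)^n}{\sqrt{2n+1}},
$$

which is Soward's result [7].

## 4 The global diffusion constant

### 4.1 The statement and the cell problem

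Let the particle obey $dz=v\,dt+\sqrt{2\kappa}\,dB$, where $B$ is planar Brownian motion. Its diffusion constant is

$$
D=\lim_{t\to\infty}\frac{\mathbb E|z(t)-z(0)|^2}{4t}.
$$

**Theorem 1.** *Fix $0<\varepsilon\le\varepsilon_0$ and $0<\eta<1$. As $\Omega\to\infty$,*

$$
D=D_*(A,\kappa)\,(1+o(1))
$$

*uniformly for $A^2\Omega^{-2+\eta}\le\kappa\le\Omega^{-\ln\Omega}$. In particular, $D\sim f_cA/\pi$ if also $\kappa/A^2\to0$.*

Put $\mathcal V=\partial_t+v\cdot\nabla$ and $\mathcal L=\mathcal V+\kappa\Delta$. Integrals over regions of the torus include an average over one period of time, and $\|\cdot\|$ is the corresponding $L^2$ norm. By standard periodic homogenization [25], there is a smooth $\Phi$ such that $\Phi-z$ is periodic in space and time, and

$$
\mathcal L\Phi=0,\qquad \mathcal E:=\kappa\|\nabla\Phi\|^2=8\pi^2D . \tag{10}
$$

We shall construct an approximation to $\Phi$ from the functions $f_e$. It is constant in each cell outside the *layer* $|E|\le W$, where $W=\delta\,\Omega^{\eta/4}$. The hypotheses give

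$$
\frac W{\Omega\sqrt\kappa}\le2\Omega^{-\eta/4},\qquad W\text{ negligible},\qquad \ln\frac1\kappa\le C\Omega . \tag{11}
$$

The layer has area at most $\Omega^C\delta$. The next lemma lets us discard negligible errors inside it.

**Lemma 1.** *Let $\mathcal B=\delta+\sqrt{\delta\mathcal E}$. There is a constant $\chi_0$ such that*

$$
\int_{|E|\le2W}|\Phi-z-\chi_0|\le\Omega^C\mathcal B .
$$

*Proof.* Let $\tilde\Phi$ be the spatial mollification of $\Phi$ at scale $\sqrt\kappa$. The equation $\mathcal L\Phi=0$ and the uniform Lipschitz bound on $v$ give

$$
\|\tilde\Phi-\Phi\|^2+\|\mathcal V\tilde\Phi\|^2+\kappa\|\nabla\tilde\Phi\|^2\le C\mathcal E .
$$

Put $\chi=\tilde\Phi-z$. By the Cauchy–Schwarz inequality, the integrals of $|\tilde\Phi-\Phi|$, $|\mathcal V\chi|$ and $\sqrt\kappa|\nabla\chi|$ over $|E|\le5W$ are at most $\Omega^C\mathcal B$. In this proof, *close* means within $\Omega^C\mathcal B$ in $L^1$.

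Consider the box $|\tau|\le1$, $|E|\le4W$ in either coordinate system of an edge. At fixed $\theta$, the derivative in $\tau$ is $\mathcal V$, and the derivative in $E$ is a bounded spatial vector field. Since $W\le\Omega\sqrt\kappa$, Poincaré's inequality shows that $\chi$ is close to a function of $\theta$ alone. This holds on the box and on its section $\tau=0$.

Next integrate $\mathcal V\chi$ along the orbits that pass a saddle with $W\le|E|\le2W$. This compares the function $\chi_{\rm in}(\theta)$ of an incoming box with the function $\chi_{\rm out}$ of an outgoing box, at the phase (4). As $E$ varies, the shift in (4) covers the circle with a density bounded below. Hence

$$
W\iint|\chi_{\rm in}(\theta)-\chi_{\rm out}(\theta')|\,d\theta\,d\theta'\le\Omega^C\mathcal B .
$$

Both functions are therefore close to the same constant. The two boxes of an edge overlap, and the graph of edges is connected. Thus one constant $\chi_0$ serves for all boxes.

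An orbit with $\kappa^2\le|E|\le3W$ reaches a section within time $C\Omega$. So $\chi$ is close to $\chi_0$ on this whole set. Cover the remaining set $|E|<\kappa^2$ by discs of radius $\sqrt\kappa$ with bounded overlap. It occupies less than half of each disc, and Poincaré's inequality on the discs completes the proof. ∎

### 4.2 The approximate solution

**Lemma 2.** *For every large fixed $L$ there are $\phi$, $\mathbf j$ and $r$ such that*

$$
\mathcal L\phi=\kappa\nabla\cdot\mathbf j+r .
$$

*The functions $\phi-z$, $\mathbf j$ and $r$ are periodic, and $|\phi-z|\le C$. The function $r$ is uniformly negligible and is supported in $|E|\le2W$. Moreover,*

$$
\kappa\|\mathbf j\|^2+\big|\,\kappa\|\nabla\phi\|^2-8\pi^2D_*\big|\le\big(Ce^{-L}+o(1)\big)\delta ,
$$

*with $C$ independent of $L$.*

We construct $\phi$ here and compute its energy in section 4.3. Negligible terms and $o(1)$ terms may depend on $L$.

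Put $g_e(E,\sigma)=\mathcal G_\sigma f_e(E)$. For $0<\sigma\le2$ and $n\ge1$,

$$
|\partial_E^ng_e|\le C_n(\kappa\sigma)^{-n/2},\qquad \kappa\int|\partial_Eg_e|^2dE\le C\delta\,\sigma^{-1/2}. \tag{12}
$$

The first bound holds because $u$ is bounded. For the second, (8) shows that $u'$ is the sum of $is(\mathcal Pu)'$ and a bounded point mass at $0$. Writing $u=is+w$ and using the factor $\mathcal G_2$ in $\mathcal P$, we have $\kappa\int|(\mathcal Pu)'|^2\le C\delta$. The point mass contributes at most $C\sqrt{\kappa/\sigma}$.

*The edges.* On $|\tau|\le L+1$, choose a smooth function with

$$
\sigma(\tau)=\begin{cases}2,&\tau\le-L,\\ 1-\tanh\tau,&|\tau|\le L-1,\\ 2\lambda_0^2e^{-2\lambda_0\tau},&\tau\ge L.\end{cases}
$$

Here $\lambda_0$ belongs to the saddle where $e$ ends. We can arrange that $ce^{-2L}\le\sigma\le2$ and $|\sigma'|\le Ce^{-2|\tau|}$. Define

$$
\phi=g_e\big(E^+,\sigma(\tau^+)\big). \tag{13}
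$$

Dropping the superscripts, we have

$$
\mathcal V\phi=\kappa\sigma'\partial_E^2g_e,\qquad \kappa\Delta\phi=\kappa|\nabla E|^2\partial_E^2g_e+O(\sqrt\kappa).
$$

The coordinate field $\partial_E$ is divergence free. Hence $\mathcal L\phi=\kappa\nabla\cdot\mathbf j$ up to a negligible term, where

$$
\mathbf j=(|\nabla E|^2+\sigma')\,(\partial_Eg_e)\,\partial_E .
$$

For $|\tau|\le L-1$ the first factor is $o(1)$. On the two end pieces $L-1\le|\tau|\le L+1$, this factor is $O(e^{-2L})$ and the field $\partial_E$ has length $O(e^L)$. By (12), the edge contributes $(Ce^{-L}+o(1))\delta$ to $\kappa\|\mathbf j\|^2$. The same estimate shows that the end pieces contribute $O(e^{-L}\delta)$ to $\kappa\|\nabla\phi\|^2$.

*The saddles.* Let $e(q)$ be the outgoing edge on the side $\operatorname{sgn}q$. Put

$$
\tilde E=\lambda_0pq,\qquad \tilde\theta=\Omega\big(t-\lambda_0^{-1}\ln(|q|/2)\big),
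$$

where $\tilde\theta$ is shifted by the same constant as $\theta^-$ on $e(q)$. With a standard normal variable $\mathcal N$, define

$$
F(q,p,t)=g_{e(q)}(\tilde E+A\cos\tilde\theta,\,2),\qquad
\phi=\mathbb E\,F(q+\sqrt\kappa\,\mathcal N,p,t). \tag{14}
$$

We use this formula where $|p|,|q|\le Ce^{-L}$.

The bounded function $F$ is constant along the flow of $\mathcal V_0=\partial_t+\lambda_0(q\partial_q-p\partial_p)$. Gaussian integration by parts gives

$$
\mathcal V_0\phi+\lambda_0\kappa\,\phi_{qq}=0 . \tag{15}
$$

Also $\kappa\phi_{qq}=O(1)$ and $\phi_t=O(\Omega A/\sqrt\kappa)=O(\Omega^2)$. In the layer, therefore,

$$
(\mathcal V-\mathcal V_0)\phi=(\lambda/\lambda_0-1)(\mathcal V_0-\partial_t)\phi=O(W\Omega^2),
$$

which is negligible.

In the coordinates $(q,p)$ the Laplacian is $\partial_i\,a^{ij}\partial_j$, with $a=I+O(e^{-L})$. So again $\mathcal L\phi=\kappa\nabla\cdot\mathbf j$ up to a negligible term, now with

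$$
|\mathbf j|\le Ce^{-L}|\phi_q|+C|\phi_p| .
$$

Since $F_p=\lambda_0q\,\partial_Eg_{e(q)}$, Jensen's inequality and (12) give

$$
\kappa\int|\phi_p|^2\le C\delta\int_{|q|\le Ce^{-L}}(|q|+\sqrt\kappa)\,dq\le Ce^{-2L}\delta . \tag{16}
$$

Section 4.3 shows that $\kappa\int|\phi_q|^2\le C\delta$. This gives the required bound on $\mathbf j$.

*The matching.* We claim that (13) and (14) differ negligibly in the part of the layer where $L\le|\tau^+|\le L+1$.

At the beginning of an edge we have $\sigma=2$, $|q|\asymp e^{-L}$ and $p=O(W)$. By (6), the numbers $E^+$ and $\tilde E+A\cos\tilde\theta$ differ by a negligible multiple of $\sqrt\kappa$. Thus (13) agrees with $F$ up to a negligible error. Near these points $F_q=O(\Omega^C)$, so the Gaussian average in (14) changes $F$ negligibly.

At the end of an edge $e$ we have $|p|\asymp e^{-L}$. At fixed $p$, the average in (14) is the operator $\mathcal G_\sigma$ in the variable $\tilde E$, with $\sigma=\lambda_0^2p^2/2$. This value equals $\sigma(\tau^+)$ up to $O(W)$. On each half-line $\pm\tilde E>0$, expand

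$$
F=\sum_mF_m(\tilde E)\,e^{im\tilde\theta}.
$$

The mean term is $F_0=\mathcal Pf_{e_\pm}=f_e$, by (7). It reproduces (13) up to a negligible error.

For $m\ne0$, the factor $e^{im\tilde\theta}$ is a constant multiple of $|\tilde E|^{-i\nu}$, with $\nu=m\Omega/\lambda_0$. Let $\beta$ be the product of $F_m$ and the Gaussian kernel. Integrating by parts $n$ times produces no boundary terms, and (12) gives

$$
\Big|\int_0^\infty\beta(E)E^{-i\nu}dE\Big|
\le|\nu|^{-n}\int_0^\infty E^n|\beta^{(n)}|\,dE
\le C_{n,L}\Big(\frac W{|m|\Omega\sqrt\kappa}\Big)^n . \tag{17}
$$

The other half-line is treated in the same way. By (11), the sum over $m\neq0$ is negligible. This proves the claim, and it is the step that replaces the random phase assumption.

The second derivatives of both formulas are $O(\Omega^C/\kappa)$. By interpolation, $\sqrt\kappa$ times the gradient of their difference is also negligible. We join the formulas, and their fields $\mathbf j$, by a partition of unity in $\tau^+$. This adds only negligible terms to $r$.

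Where $|E|\ge W/2$, Proposition 2 shows that $\phi$ differs negligibly from the centre of the cell. The same is true of its derivatives on the scale $\sqrt\kappa$. We cut off there, taking $\phi$ equal to the cell centre and $\mathbf j=0$ outside the layer. Again only negligible terms are added to $r$.

### 4.3 The calculation of the diffusion constant

We now compute $2\kappa\|\nabla\phi\|^2$, up to errors $(O(e^{-L})+o(1))\delta$. Write $\sigma_L=\sigma(L)$.

On $|\tau|\le L$ we may replace $|\nabla\phi|^2$ by $-\sigma'|\partial_Eg_e|^2$. The energy identity for the heat equation then gives the contribution

$$
\int\big(|g_e(E,\sigma_L)|^2-|g_e(E,2)|^2\big)\,dE . \tag{18}
$$

At a saddle, consider the square $|p|,|q|\le2e^{-\lambda_0L}$. These squares and the edge zones tile the layer, up to parts of the end pieces already estimated. Let

$$
Q=\mathbb E|F|^2-|\mathbb EF|^2
$$

be the variance of the average in (14). Equation (15) also holds for $\mathbb E|F|^2$, so

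$$
(\mathcal V_0+\lambda_0\kappa\partial_q^2)Q=-2\lambda_0\kappa|\phi_q|^2 .
$$

Integrate this over the square. Outside the layer, $Q$ and its scaled derivatives decay like $e^{-c|\tilde E|/\delta}$. On the outgoing sides inside the layer, $Q$ and $\kappa Q_q$ are negligible. Thus $2\lambda_0\kappa\int|\phi_q|^2$ equals the flux $\int Q\,d\tilde E$ through the two incoming sides, up to $o(\delta)$.

On the side belonging to $e$, the time average of $\mathbb E|F|^2$ is $\mathcal G_{\sigma_L}h_e$, where

$$
h_e=\mathcal K|\mathcal G_2f_{e_\pm}|^2\quad\text{for }\pm E>0 .
$$

By the matching argument, $\mathbb EF$ differs negligibly from $g_e(\cdot,\sigma_L)$ there. The flux is therefore

$$
\int\big(\mathcal G_{\sigma_L}h_e-|g_e(E,\sigma_L)|^2\big)\,dE . \tag{19}
$$

This is $O(\delta)$ by Proposition 2, which gives the bound on $\phi_q$ used above. By (16), the terms (19) give the whole contribution of the saddles.

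Add (18) and (19). The operators $\mathcal K$ and $\mathcal G_\sigma$ are symmetric averages, so they leave these integrals unchanged. The sum is

$$
\int\big(h_e-|f_e|^2\big)\,dE+\int\big(\mathcal G_2|f_e|^2-|\mathcal G_2f_e|^2\big)\,dE .
$$

By (7), both integrands are variances, and variances are unchanged by translations and rotations of the plane. The sum therefore equals

$$
\frac{\pi^2}4\int\big(\mathcal K|\mathcal G_2u|^2-|\mathcal Pu|^2\big)\,dE+\frac{\pi^2}4\int\big(\mathcal G_2|u|^2-|\mathcal G_2u|^2\big)\,dE=2\pi^2D_* ,
$$

by (9). Summing over the eight edges gives $\kappa\|\nabla\phi\|^2=8\pi^2D_*$ within the stated error. This completes the proof of Lemma 2. ∎

*Proof of Theorem 1.* The function $\psi=\phi-\Phi+\chi_0$ is periodic and satisfies $\mathcal L\psi=\kappa\nabla\cdot\mathbf j+r$. Multiply by $\bar\psi$, integrate and take the real part. With Lemma 1, this gives

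$$
\kappa\|\nabla\psi\|^2\le\kappa\|\mathbf j\|\,\|\nabla\psi\|+o(1)\big(\delta+\sqrt{\delta\mathcal E}\big).
$$

By Lemma 2, $\sqrt{\mathcal E}\le\sqrt\kappa\|\nabla\psi\|+C\sqrt\delta$. It follows that

$$
\kappa\|\nabla\psi\|^2\le(Ce^{-L}+o(1))\delta .
$$

Let $\Omega\to\infty$ and then $L\to\infty$. We obtain $\mathcal E=8\pi^2D_*+o(\delta)$. The first assertion follows from (10) and $D_*\ge c\delta$. The second follows from (1) by dominated convergence. ∎

## 5 The mean square distance without noise

### 5.1 The statement

Now let $\kappa=0$. As in [4], we measure the displacement from cell to cell, and as in lobe dynamics [26] we bound the cells by pieces of the invariant manifolds. The sections $\tau^-=0$ divide a neighbourhood of the edges into regions, one for each saddle. In each region we assign a point to a cell according to the sign of that saddle's $E$. Elsewhere we use the square containing the point.

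Let $Z(t)$ be the centre of the cell occupied by the particle. Let $L_{ms}(t)$ be the average of $|Z(t_0+t)-Z(t_0)|^2$ over the initial position in the torus and over $t_0$ in one period.

**Theorem 2.** *Fix $0<\varepsilon\le\varepsilon_0$. If $\Omega\to\infty$ and $t/\Omega\to\infty$, with $t\le\Omega^{14/13}$, then*

$$
L_{ms}(t)=\frac{4f_cA}\pi\,t\,(1+o(1)).
$$

Put $\Lambda=\ln(1/A)\sim\pi\Omega/2$ and $N=t/\Lambda$. Then $N\to\infty$ and $N\le\Omega^{1/13}$. Let $(\theta_n,h_n)$ be the values of $(\theta^-,E^-/A)$ at successive crossings of the sections. By (4) and (6), one step has the form

$$
h'=h+\cos\theta,\qquad \theta'=\theta-\Omega\lambda_0^{-1}\ln|h'|+\text{const}, \tag{20}
$$

with errors negligible in $C^2$ when $|h|\le\Omega$ and $|h'|\ge\Omega^{-1}$. The constant and $\lambda_0$ may depend on the edges involved.

In this range each passage between sections takes time $\Lambda(1+o(1))$, and passages with smaller $|h'|$ take longer. A particle changes cell only when $h$ changes sign. Hence a particle that contributes to $L_{ms}$ has $|h_0|\le5N$. It makes at most $2N$ crossings and keeps $|h_n|\le10N$.

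### 5.2 The comparison with random phases

Call a graph $h=\gamma(\theta)$ over an interval of length $2\pi$ a *standard curve* if $|\gamma'|\le\Omega^{-1/2}$ and $|\gamma''|\le1$. Give it the uniform measure in $\theta$.

Apply (20) to a standard curve with $|\gamma|\le10N$. Remove the points where $|\sin\theta|<\Omega^{-1/4}$ or $|h'|<\Omega^{-1/2}$. They have measure $O(\Omega^{-1/4})$, and a bounded number of intervals remain. Let a dot denote $d/d\theta$ along the curve, and put $J=d\theta'/d\theta$. On these intervals $\frac12\Omega^{-1/4}\le|\dot h'|\le2$ and $|\ddot h'|\le3$, so

$$
|J|\asymp\frac{\Omega|\dot h'|}{|h'|}\ge\Omega^{1/2},\qquad
\frac{|\dot J|}{J^2}\le\frac C\Omega\Big(1+\frac{|h'|}{|\dot h'|^2}\Big)\le\Omega^{-1/4}.
$$

The image is a union of graphs over $\theta'$. Their slope is $\dot h'/J=O(N/\Omega)$, and their second derivative is $\ddot h'/J^2-\dot h'\dot J/J^3=o(1)$. Cut them into standard curves, discarding end pieces of total measure $O(\Omega^{-1/2})$. By the second estimate above, the image measure on each new curve is uniform up to a factor $1+O(\Omega^{-1/4})$.

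Fix $h_0$, and take $\theta_0$ uniform. Compare the true orbit with the following chain. Start from the curve $\gamma_0\equiv h_0$ and draw independent uniform phases $\vartheta_n$. Let $\gamma_{n+1}$ be the piece containing the image of the point of $\gamma_n$ with phase $\vartheta_n$. The chain fails if that point was discarded.

At each step, replacing the true conditional measures by uniform ones costs $O(\Omega^{-1/4})$ in total variation. By induction, the orbit and the chain can be coupled so that they visit the same curves for $2N$ steps, except with probability $O(N\Omega^{-1/4})$. Since $h$ varies by $O(\Omega^{-1/2})$ along a standard curve, we then have

$$
|h_n-\tilde h_n|\le CN\Omega^{-1/2},\qquad \tilde h_n=h_0+\sum_{j<n}\cos\vartheta_j .
$$

Now integrate over $|h_0|\le5N$. Lebesgue measure is invariant for the walk $\tilde h_n$. Thus the event that some $|\tilde h_n|$ is below $CN\Omega^{-1/2}$ has measure $O(N^2\Omega^{-1/2})$. Altogether, the orbit and the walk visit the same cells outside a set of measure $O(N^2\Omega^{-1/4})$. Both displacements are $O(N)$. The exceptional set therefore changes the integrated square displacement by

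$$
O(N^4\Omega^{-1/4})=o(N). \tag{21}
$$

### 5.3 The proof of Theorem 2

Use Proposition 2 with $A=1$ and $\kappa=0$, so that $D_*=f_c/\pi$. Let $e_n$ be the successive edges of the random walk. By (7), $X_n=f_{e_n}(\tilde h_{n+1})$ is a martingale. It differs from the current cell centre by $\frac\pi2d_{e_n}w(\tilde h_{n+1})$.

Orthogonality of the increments, invariance of Lebesgue measure and (9) give

$$
\int\mathbb E|X_n-X_0|^2\,dh_0=2\pi f_c\,n .
$$

Outside the exceptional set, the number $n$ of crossings in time $t$ is $N(1+o(1))$, uniformly. By Doob's inequality, the maximum of $|X_n-X_{\lfloor N\rfloor}|^2$ over this range of $n$ has integral $o(N)$. The maximum of $|w(\tilde h_{n+1})|^2$ over the range has integral at most $o(N)\int|w|^2$. The terms from the first crossing are $O(1)$. With (21), the integrated square displacement of the true orbits is therefore $2\pi f_cN(1+o(1))$.

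Finally, describe an initial condition by the edge of its first crossing, the coordinates $(\theta_0,h_0)$ there, and the time $t_1$ remaining until that crossing. The averaging measure becomes

$$
\frac A{4\pi^2}\,dh_0\,\frac{d\theta_0}{2\pi}\,dt_1
$$

on each of the eight edges. For $|h_0|\ge\Omega^{-1}$, the variable $t_1$ ranges over an interval of length $\Lambda(1+o(1))$. Smaller values of $|h_0|$ contribute $O(A\Lambda N^2/\Omega)=o(At)$. Hence

$$
L_{ms}(t)=\frac{8A\Lambda}{4\pi^2}\,2\pi f_cN\,(1+o(1))=\frac{4f_cA}\pi\,t\,(1+o(1)).\qquad∎
$$

## 6 Conclusion and discussions

For the rapidly forced vortical flow, the diffusion constant is given asymptotically by the single formula (1). The formula joins the boundary layer regime to the regime in which the lobes of the separatrices carry the transport. At the lower end of the range of Theorem 1, the diffusion constant exceeds that of the steady flow by a factor of order $\Omega^{1-\eta/2}$.

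Ahn and Kim average over the stochastic layer, whereas we average over the whole fluid. Multiplying their formula by the area fraction of the layer gives $L_{ms}=\frac4\pi f_c\,\varepsilon M_0(T)\,t'$ in their units, where $\varepsilon M_0(T)$ is their Melnikov amplitude. Theorem 2 proves this law in its range of times, with $f_c$ given by (2) and with the true splitting amplitude. The width of the layer and the area of its islands cancel in the product. We have not estimated the width itself, for which see Treschev [27].

We have not proved that the flow without noise diffuses normally as $t\to\infty$. Nor have we taken $\kappa\to0$ at fixed $\Omega$. The lower bound on $\kappa$ is essential for the phase averaging in (17). At much smaller $\kappa$, accelerator modes may dominate, as they do for the standard map [28]. It would be interesting to know how far down the constant $f_cA/\pi$ remains valid.

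## Appendix

We prove the formula for $M(\theta)$ used in Proposition 1. The constants in (A1) and (A2) are independent of $\varepsilon$. Put $A_0=\varepsilon\pi\Omega\operatorname{csch}(\pi\Omega/2)$.

*The invariant manifolds.* On the edge from $(0,0)$ to $(\pi,0)$, set $x=2\arctan e^\xi$ and $P=y\operatorname{sech}\xi$. This change preserves area. Up to a function of time,

$$
\Psi=P-\varepsilon\cos\Omega t\,\tanh\xi+R,\qquad
R=\operatorname{sech}\xi\,(\sin y-y)+\varepsilon\cos\Omega t\,(\cos y-1).
$$

A graph $P(\xi,t)$ is invariant if

$$
(\partial_t+\partial_\xi)P=\varepsilon\cos\Omega t\,\operatorname{sech}^2\xi-\partial_\xi\big[R(\xi,P(\xi,t),t)\big].
$$

Let $\ell=\pi/2-1/\Omega$, and let $\mathcal S$ be the sector $|\operatorname{Im}\xi|\le\ell-\operatorname{Re}\xi$. For $f=\sum f_m(\xi)e^{im\Omega t}$ analytic in $\mathcal S$, put

$$
\|f\|_{\mathcal S}=\sum_m\sup_{\mathcal S}|\cosh^2\xi\,f_m(\xi)| .
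$$

On $\mathcal S$ we have $|\operatorname{sech}\xi|\le C\Omega$. Along the rays $\xi'=\xi-\rho e^{\pm i\pi/8}$, $\rho\ge0$, we also have

$$
|\operatorname{sech}\xi'|\le Ce^{-c\rho}|\operatorname{sech}\xi| .
$$

Indeed, $\xi'$ stays at distance at least $c\rho$ from the complement of $\mathcal S$, and hence from the poles.

A right inverse of $\partial_t+\partial_\xi$ is

$$
(\mathcal Jf)_m(\xi)=\int_{-\infty}^0e^{im\Omega s}f_m(\xi+s)\,ds .
$$

Rotate the contour to the ray on which the exponential decays. This shows that $\mathcal J$ has norm at most $C/(|m|\Omega)$ on each mode $m\neq0$. Consequently $\partial_\xi\mathcal J$, which equals $1-im\Omega\mathcal J$ on mode $m$, is uniformly bounded. We solve

$$
P=P_1-\partial_\xi\mathcal J R,\qquad P_1=\mathcal J(\varepsilon\cos\Omega t\,\operatorname{sech}^2\xi),\qquad \|P_1\|_{\mathcal S}\le C\varepsilon/\Omega .
$$

With $\tilde P=P\cosh^2\xi$, we have $y=\tilde P\operatorname{sech}\xi$ and

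$$
R\cosh^2\xi=\tilde P^3\operatorname{sech}^2\xi\,\frac{\sin y-y}{y^3}+\varepsilon\cos\Omega t\,\tilde P^2\,\frac{\cos y-1}{y^2}.
$$

The sum of the suprema of the Fourier coefficients is an algebra norm. On the ball $\|P\|_{\mathcal S}\le2C\varepsilon/\Omega$, it follows that $R$ has norm $O(\varepsilon^3/\Omega)$ and Lipschitz constant $O(\varepsilon^2)$. For small $\varepsilon$ there is thus a solution $P^u$ with

$$
\|P^u-P_1\|_{\mathcal S}\le C\varepsilon^3/\Omega . \tag{A1}
$$

On its real graph, $\dot\xi=1+O(\varepsilon^2)$, and $y\to0$ as $\xi\to-\infty$. So this graph is the unstable manifold. The stable manifold $P^s$ is obtained in the same way on $-\mathcal S$, by integrating from $+\infty$.

*The difference.* Let $d=P^u-P^s$ on the rhombus $\mathcal S\cap(-\mathcal S)$. The difference of the two first approximations is the Melnikov integral

$$
d^{(1)}=\varepsilon\int_{\mathbb R}\cos\Omega(t+s)\operatorname{sech}^2(\xi+s)\,ds=A_0\cos\Omega(t-\xi).
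$$

Subtracting the two equations gives $(\partial_t+\partial_\xi)d=-\partial_\xi(Gd)$. Here $G$ is the average, between $P^s$ and $P^u$, of

$$
R_P=\cos y-1-\varepsilon\cos\Omega t\,\cosh\xi\,\sin y .
$$

Its Fourier coefficients satisfy $|G_m|\le\gamma_m\varpi$, where

$$
\sum_m\gamma_m\le C\varepsilon^2,\qquad \varpi=\Omega^{-1}+\Omega^{-2}\big(\pi/2-|\operatorname{Im}\xi|\big)^{-2}\le2 .
$$

Put $Y=d+Gd$. The fixed point equations give $Y_0=0$. For $m\ne0$ we have $Y_m'+im\Omega Y_m=im\Omega(Gd)_m$. Integrate along the segment from the vertex $\xi_m=i\ell\operatorname{sgn}m$:

$$
d_m(\xi)=Y_m(\xi_m)e^{-im\Omega(\xi-\xi_m)}-(Gd)_m(\xi)+im\Omega\int_{\xi_m}^\xi e^{-im\Omega(\xi-\xi')}(Gd)_m(\xi')\,d\xi' .
$$

Write this, together with $d_0=-(Gd)_0$, as $d=d^h+\mathcal Td$. Here $d^h$ consists of the first terms. We use the norm

$$
\|d\|_*=\sum_m\sup e^{\Omega(\ell-|\operatorname{Im}\xi|)}|d_m(\xi)| .
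$$

On each segment, $|d\xi'|\le\sqrt2\,|d\operatorname{Im}\xi'|$, and the exponential kernel has modulus $e^{-|m|\Omega|\operatorname{Im}(\xi-\xi')|}$. The ratio of the weights uses up at most one power of $e^{\Omega|\operatorname{Im}(\xi-\xi')|}$. What remains is

$$
|m|\Omega\int e^{-(|m|-1)\Omega|\operatorname{Im}(\xi-\xi')|}\,\varpi(\xi')\,|d\xi'|\le C .
$$

For $|m|=1$ this follows from $\Omega\int\varpi\le C$, and for $|m|\ge2$ from $\varpi\le2$. Hence $\mathcal T$ has norm at most $C\varepsilon^2$.

At the vertices, (A1) and the bound on $G$ give

$$
\sum_{m\neq0}|Y_m-d^{(1)}_m|(\xi_m)\le C\varepsilon^3\Omega .
$$

Thus $\|d^h-d^{(1)}\|_*\le C\varepsilon^3\Omega$, while $\|d^{(1)}\|_*\le C\varepsilon\Omega$. For small $\varepsilon$ we conclude that $\|d-d^{(1)}\|_*\le C\varepsilon^3\Omega$. This means

$$
|d-A_0\cos\Omega(t-\xi)|\le C\varepsilon^2A_0\,e^{\Omega|\operatorname{Im}\xi|}. \tag{A2}
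$$

*The function $M$.* Take $\xi$ in a small fixed complex disc $|\xi|\le\rho$, and $t$ real. On the unstable manifold, $E^+=M(\theta^-)$ and $\tau^-=\xi+o(1)$. On the stable manifold, $E^+=0$. Between them, $\partial_PE^+=1+o(1)$. Hence

$$
M(\theta^-)=(1+o(1))\,d(\xi,t).
$$

Taking $\xi=0$ and letting $t$ run over a period, we find from (A2) that

$$
\max_{\theta\in\mathbb R}|M|=A_0\big(1+O(\varepsilon^2)+o(1)\big).
$$

Taking complex $\xi$, we find $|M|\le CA_0e^{2\rho\Omega/3}$ on the strip $|\operatorname{Im}\theta|\le\rho\Omega/2$. The Fourier coefficients of $M$ with $|m|\ge2$ are therefore at most $CA_0e^{-|m|\rho\Omega/6}$.

The symmetry $(x,y,t)\mapsto(x,-y,t+\pi/\Omega)$ preserves the unstable manifold and its parameter $\tau^-$. It changes the sign of $E^+$ and shifts $\theta^-$ by $\pi$. Thus $M(\theta+\pi)=-M(\theta)$, and $M$ has mean zero.

Let $A$ be the amplitude of the first harmonic. Then $A$ satisfies (5), and

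$$
M(\theta)=A\cos(\theta-\theta_0)+O(Ae^{-c\Omega})\quad\text{for }|\operatorname{Im}\theta|\le1 .\qquad∎
$$

## References

1. B. V. Chirikov, Phys. Rep. 52 (1979) 263.
2. J. B. Weiss and E. Knobloch, Phys. Rev. A 40 (1989) 2579.
3. A. J. Lichtenberg and B. P. Wood, Phys. Rev. A 39 (1989) 2153.
4. T. Ahn and S. Kim, *Chaotic transport in planar periodic vortical flows*, arXiv preprint (September 1993).
5. A. L. Bertozzi, SIAM J. Math. Anal. 19 (1988) 1271.
6. S. Childress, Phys. Earth Planet. Inter. 20 (1979) 172.
7. A. M. Soward, J. Fluid Mech. 180 (1987) 267.
8. A. Fannjiang and G. Papanicolaou, SIAM J. Appl. Math. 54 (1994) 333.
9. L. Koralov, Probab. Theory Relat. Fields 129 (2004) 37.
10. A. Novikov, G. Papanicolaou and L. Ryzhik, Comm. Pure Appl. Math. 58 (2005) 867.
11. L. Biferale, A. Crisanti, M. Vergassola and A. Vulpiani, Phys. Fluids 7 (1995) 2725.
12. Z. Wang, J. Xin and Z. Zhang, arXiv:1711.09392.
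13. G. Iyer and J. Nolen, arXiv:2409.12410.
14. W. Cooperman, G. Iyer and J. Nolen, arXiv:2505.19378.
15. A. Blumenthal, J. De Simoi and K. Zhang, Commun. Math. Phys. 374 (2020) 187.
16. OpenAI, *Positive metric entropy for the standard map at large parameters*, preprint (2026), github.com/openai/math.
17. S. Slijepčević, arXiv:2611.09361.
18. D. Sauzin, Ann. Sci. École Norm. Sup. 34 (2001) 159.
19. I. Baldomá, E. Fontich, M. Guardia and T. M. Seara, J. Differential Equations 253 (2012) 3304.
20. A. B. Rechester and R. B. White, Phys. Rev. Lett. 44 (1980) 1586.
21. N. Chernov and D. Dolgopyat, *Brownian Brownian motion I*, Mem. Amer. Math. Soc. 198 (2009).
22. J. Moser, Comm. Pure Appl. Math. 9 (1956) 673.
23. E. Fontich and C. Simó, Ergodic Theory Dynam. Systems 10 (1990) 295.
24. J. M. Borwein, D. Nuyens, A. Straub and J. Wan, Ramanujan J. 26 (2011) 109.
25. A. J. Majda and P. R. Kramer, Phys. Rep. 314 (1999) 237.
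26. V. Rom-Kedar, A. Leonard and S. Wiggins, J. Fluid Mech. 214 (1990) 347.
27. D. Treschev, Physica D 116 (1998) 21.
28. C. F. F. Karney, A. B. Rechester and R. B. White, Physica D 4 (1982) 425.
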